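# Privacy and Balanced Growth in a Data Economy: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cong, Xie, and Zhang (2021) characterize balanced growth when innovation uses consumer data and consumers value privacy. Their main result is that the market grows as fast as the social optimum but allocates labor differently. We give a shorter proof, which needs no Hamiltonian or shadow prices. One static condition for the mix of data and researchers holds in both economies and yields both growth rates at once. The market's labor share then follows from the household budget, and the planner's from one integration by parts. The resulting formulas show that the market underemploys researchers for all parameter values, a comparison previously made numerically.

## 1. Introduction

Consumer data help firms innovate, but supplying them costs consumers privacy. Cong, Xie, and Zhang (2021), henceforth CXZ, add this trade-off to the variety-expansion model of Romer (1990) and Jones (1995). Their main result, stated as their Propositions 1–4, gives the growth rates and the R&D labor shares on the balanced growth path (BGP) of a decentralized economy and of a planned one. The growth rates agree and the labor shares differ.

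CXZ solve the two economies separately. For the market's growth rate they combine the value of a patent, two free-entry conditions, and two Euler equations, all converted to growth rates. For the planner's they eliminate two shadow prices from four Hamiltonian conditions. The equality of the rates appears only when the two answers are compared.

We start from the reason for that equality. Whatever the amount of research, both economies produce it with the least costly mix of data and labor. The research technology is Cobb–Douglas, so the two inputs' costs, valued at the margin and measured in utility, are in fixed proportion. This static fact determines the growth rates. It replaces the Euler equation for data and the planner's costate system, and it leaves one short calculation for each labor share.

The complete proof is in Appendix A. It covers every intertemporal elasticity. It also rules out a BGP on which the consumers' data constraint binds, whereas CXZ solve the model without the constraint and check it afterward. Appendix B, which the main proof does not use, shows that the paths exist and verifies optimality. We do not revisit CXZ's extensions on policy, data resale, and ownership, or their numerical transitions.

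The model and the characterization belong to CXZ, and we know of no other proof of it. Our tools also have precedents. Reading a growth rate off the knowledge production function follows Jones (1995). Stokey (1998) and Jones (2016) use a trade-off against consumption to determine the trend of a harmful by-product of growth. The closest antecedent of our static condition is in Cong, Wei, Xie, and Zhang (2022), where a relation between privacy costs and the labor ratio emerges from the planner's Hamiltonian in a variant with logarithmic utility. Valuing research by moving it slightly earlier in time is the idea of Jones and Williams (1998). Our change of variable is the classical one for a Bernoulli equation, and Appendix B uses a concavity argument in the manner of Mangasarian (1966). Our contribution is to arrange these ideas into one short argument for both economies.

## 2. The Model

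We restate the baseline model of CXZ. Time is continuous, and we usually omit the argument $t$. The parameters satisfy $n,\rho,\gamma,\eta,\psi>0$, $\sigma>1$, and $\beta,\xi,\zeta\in(0,1)$.

### 2.1. Consumers

The population is $L=L(0)e^{nt}$. Each consumer supplies one unit of labor and chooses consumption $c$ and data sales $\varphi$ to maximize

$$
\int_0^\infty e^{-(\rho-n)t}\,\big[u(c)-\varphi^\sigma\big]\,dt,
\qquad u(c)=\frac{c^{1-\gamma}-1}{1-\gamma},
\tag{1}
$$

with $u=\log$ when $\gamma=1$. Given the interest rate $r$, the wage $w$, and the data price $p$, assets $a$ obey

$$
\dot a=(r-n)a+w+p\varphi-c
\tag{2}
$$

and the no-Ponzi condition $\liminf_{T\to\infty}e^{-\int_0^T(r-n)}a(T)\ge0$. Data cannot grow faster than the consumption that generates them:

$$
\dot\varphi/\varphi\le \dot c/c .
\tag{3}
$$

### 2.2. Final and Intermediate Good Producers

A share $l_E$ of labor works in production and a share $l_R=1-l_E$ in R&D. Competitive firms produce

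$$
Y=(l_EL)^\beta\int_0^N x(v)^{1-\beta}\,dv
$$

from $N$ varieties, each of which costs $\psi$ units of output to make. We write $y=Y/L$. At a common input price $p_x$, demand for each variety is $x=((1-\beta)/p_x)^{1/\beta}l_EL$. The marginal product of labor is then $w=\beta y/l_E=\omega N$, where $\omega=\beta((1-\beta)/p_x)^{1/\beta-1}$.

In the market, each variety's monopolist charges $p_x=\psi/(1-\beta)$. Its profit $\pi$ satisfies $N\pi=\beta(1-\beta)Y=(1-\beta)wl_EL$. A planner maximizes net output by using the same demand rule with $p_x=\psi$, so that $\pi=0$. In either case, consumption equals net output: $cL=wl_EL+N\pi$. Hence

$$
w=\omega N,\qquad c=m\,w\,l_E,
\tag{4}
$$

where $\omega$ is a constant specific to each economy, $m=2-\beta$ in the market, and $m=1$ for the planner.

### 2.3. Innovation and Entry

New varieties arrive at the rate

$$
\dot N=\eta N^\zeta\varphi^\xi l_R^{1-\xi}L .
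\tag{5}
$$

A patent is worth $V$, the present value of its profits. Entrants take $N$, $V$, and prices as given, and pay each input its marginal product:

$$
p\varphi L=\xi V\dot N,\qquad w\,l_RL=(1-\xi)V\dot N .
\tag{6}
$$

### 2.4. Equilibrium, the Planner, and Balanced Growth

In a *decentralized equilibrium*, consumers optimize, (4)–(6) hold, consumers own the patents ($aL=NV$), and the transversality condition $e^{-\int_0^t r}NV\to0$ holds. As in CXZ, the *planner* maximizes (1) subject to (4) and (5). The planner's BGP turns out to satisfy (3) as well.

A plan is optimal if the utility gain over $[0,T]$ from any feasible alternative has $\limsup_{T\to\infty}\le 0$. This is ordinary optimality when (1) converges. Appendix A uses only the weaker fact that no change on a bounded time interval raises utility.

A *BGP* is an equilibrium, or a solution of the planner's problem, along which $N,c,\varphi,l_E,l_R$ are positive and grow at constant rates. We write $g_X$ for the growth rate of $X$. The subscripts $D$ and $S$ denote the decentralized economy and the social planner.

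## 3. The Data Economy in Balanced Growth

Propositions 1 and 2 below together contain Propositions 1–4 of CXZ.

### 3.1. Growth Rates in the Two Economies

Let $\Delta=(1-\zeta)\sigma-\xi(1-\gamma)$.

**Proposition 1.** *On every BGP of either economy, $\Delta>0$ and*

$$
g_c=g_y=g_N=g^*=\frac{\sigma n}{\Delta},
\qquad
g_\varphi=\frac{(1-\gamma)n}{\Delta}.
\tag{7}
$$

*The two economies therefore grow at the same rates, and these rates do not depend on population size. Constraint (3) never binds. Data provision per capita declines if and only if $\gamma>1$.*

Appendix A.2 gives the proof. It rests on the identity

$$
\frac{\sigma\varphi^\sigma}{\xi}=\frac{c^{-\gamma}\,w\,l_R}{1-\xi},
\tag{8}
$$

which holds in both economies. Each side is the marginal utility cost of a proportional increase in research output, obtained with data on the left and with labor on the right. The markup and the uninternalized spillover change the constants $\omega$, $m$, and $l_R$. They do not change the trend of either side, so they cannot affect growth.

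### 3.2. Labor Shares in the Two Economies

**Proposition 2.** *On a BGP, the R&D labor share is the constant $s_D=1/(1+\Theta_D)$ in the decentralized economy and $s_S=1/(1+\Theta_S)$ in the planned one, where*

$$
\Theta_D=\frac{\rho-n+\gamma g^*}{(1-\xi)(1-\beta)g^*},
\qquad
\Theta_S=\frac{\rho-n+(\gamma-\zeta)g^*}{(1-\xi)g^*}.
\tag{9}
$$

*Equivalently, in the form given by CXZ,*

$$
\Theta_S=\frac{(\sigma-\xi)n+\xi\rho}{\xi(1-\xi)g^*}-\frac{(\sigma-\xi)(1-\zeta)}{\xi(1-\xi)} .
\tag{10}
$$

The proof is in Appendix A.3. Since $\Theta_S=l_E/l_R>0$, equation (10) also gives CXZ's bound on the planner's growth rate, $(1-\zeta)g^*<n+\xi\rho/(\sigma-\xi)$.

### 3.3. Underemployment and Data Overuse

The form (9) makes the two economies easy to compare. By (9) and (5),

$$
(1-\beta)\Theta_D=\Theta_S+\frac{\zeta}{1-\xi},
\qquad
g^*=\eta z^\xi l_R^{1-\xi},
\quad\text{where } z=\varphi\,\big(L/N^{1-\zeta}\big)^{1/\xi}.
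$$

The first equation implies $\Theta_D>\Theta_S$. The second shows that the data intensity $z$ is constant on a BGP and decreasing in $l_R$. This proves the following.

**Corollary 1.** *Whenever both BGPs exist, $s_D<s_S$ and $z_D/z_S=(s_S/s_D)^{(1-\xi)/\xi}>1$.*

The market thus uses more data than the planner to sustain growth $g^*$ from the same knowledge stock and population. The qualification matters, because the two BGPs generally have different knowledge stocks at a given date. For example, when $\gamma=1$, (4) and (8) give $(1-\xi)\sigma\varphi^\sigma=\xi/(m\Theta)$, so that $\varphi_D<\varphi_S$ at every date.

### 3.4. Existence and Uniqueness

When $\Delta>0$, let $\delta=\rho-n+(\gamma-1)g^*$.

**Proposition 3.** *Fix $L(0)$. The decentralized economy has a BGP if and only if $\Delta>0$ and $\delta>0$. This BGP is unique, including its initial stock $N(0)$. If in addition $\gamma\ge1$, the planner also has a unique BGP.*

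The proof is in Appendix B. Both inequalities hold automatically when $\gamma\ge1$ and $\rho>n$. For $\gamma<1$, the existence condition in CXZ's appendix has $\rho$ where ours has $\rho-n$. Their calculation at that point uses $r=\rho+n+\gamma g^*$, whereas the consumption Euler equation gives $r=\rho+\gamma g^*$.

## 4. Conclusion

The market and the planner in the CXZ economy choose the mix of research inputs by the same static rule. This rule and the research technology determine long-run growth. The two economies differ in how they value the results of research, and that difference appears only in levels. Treating the two margins separately shortens the proof and shows that the market always assigns too little labor to R&D.

---

# Proofs and Further Results

## Appendix A. Proof of the Main Result

Throughout, $g=g_N$, which is positive by (5). The function $b\ge0$ is smooth, is not identically zero, and has compact support in $(0,\infty)$. The number $\varepsilon$ is small.

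### A.1. Labor Shares and the Data Constraint on a BGP

**Lemma 1.** *On a BGP of either economy, $l_E$ and $l_R$ are constant, and $c$, $y$, and $w$ grow at rate $g$. In the decentralized economy, $r$ is constant, $r>n+g$, and (3) is slack.*

*Proof.* Differentiating $l_E+l_R=1$ twice gives $g_{l_E}^2l_E+g_{l_R}^2l_R=0$, so both shares are constant. By (4), $w$, $c$, and $y=wl_E/\beta$ are proportional to $N$.

In the market, substituting $aL=NV$ into (6) gives

$$
p\varphi=\xi ga,\qquad wl_R=(1-\xi)ga .
\tag{A1}
$$

Thus $a$ and $p\varphi$ also grow at rate $g$, and (2) becomes

$$
c=w+p\varphi+(r-n-g)a .
\tag{A2}
$$

It follows that $r$ is constant. Transversality then gives $r>n+g$, and so $c>p\varphi$.

Suppose that (3) binds, so $g_\varphi=g$. Since $\sigma>1-\gamma$, we have $\sigma\varphi^\sigma>c^{1-\gamma}$ at all late dates. Support $b$ on such dates and multiply both $c$ and $\varphi$ by $1-\varepsilon b$, with $\varepsilon>0$. This preserves (3), and it does not reduce assets because $c>p\varphi$. Utility rises at the rate $\int e^{-(\rho-n)t}(\sigma\varphi^\sigma-c^{1-\gamma})\,b\,dt>0$, a contradiction. Q.E.D.

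### A.2. Proof of Proposition 1: Growth Rates

We first establish (8) in each economy.

*Market.* Since (3) is slack, a consumer can sell slightly more or less data and adjust consumption by the proceeds. Hence $\sigma\varphi^{\sigma-1}=pc^{-\gamma}$. Multiplying by $\varphi$ and using (A1) gives (8).

*Planner.* Multiply $l_R$ by $e^{\xi\varepsilon b}$ and $\varphi$ by $e^{-(1-\xi)\varepsilon b}$. By (5), the path of $N$ is unchanged. Since $c=w(1-l_R)$, the derivative of utility at $\varepsilon=0$ is

$$
\int e^{-(\rho-n)t}\big[(1-\xi)\sigma\varphi^\sigma-\xi c^{-\gamma}wl_R\big]\,b\,dt .
$$

This vanishes for every $b$, which gives (8).

The rest is common to both economies. Taking growth rates in (8) and in (5) gives

$$
\sigma g_\varphi=(1-\gamma)g,
\qquad
(1-\zeta)g=\xi g_\varphi+n .
\tag{A3}
$$

Eliminating $g_\varphi$ yields $\Delta g=\sigma n$. Hence $\Delta>0$ and (7) holds. Finally, $g_\varphi=(1-\gamma)g/\sigma$ is less than $g$, and it is negative exactly when $\gamma>1$. Q.E.D.

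### A.3. Proof of Proposition 2: Labor Shares

Write $\Theta=l_E/l_R$, so that $l_R=1/(1+\Theta)$.

*Market.* By (A1), $ga=p\varphi+wl_R$, so (A2) reads $c=wl_E+(r-n)a$. Comparing this with (4) gives

$$
(1-\beta)wl_E=(r-n)a .
\tag{A4}
$$

Dividing by $wl_R=(1-\xi)ga$ gives $\Theta=(r-n)/[(1-\xi)(1-\beta)g]$. Since (3) is slack, consumers can shift consumption between dates, so $e^{(r-\rho)t}c^{-\gamma}$ is constant. Thus $r=\rho+\gamma g$, which proves the formula for $\Theta_D$.

*Planner.* Put $M=N^{1-\zeta}$. Then (5) and (4) become

$$
\dot M=(1-\zeta)\eta\,\varphi^\xi l_R^{1-\xi}L,
\qquad
c=\omega M^{1/(1-\zeta)}(1-l_R).
\tag{A5}
$$

Keep $\varphi$ fixed, and replace $M$ by $M+\varepsilon b$ and $l_R$ by $l_R(1+\varepsilon\dot b/\dot M)^{1/(1-\xi)}$. The new path satisfies the first equation in (A5), so it is feasible. Using $\dot M=(1-\zeta)gM$,

$$
\frac{\partial\log c}{\partial\varepsilon}\Big|_{\varepsilon=0}
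=\frac{1}{(1-\zeta)M}\left[b-\frac{\dot b}{(1-\xi)g\Theta}\right].
$$

The discounted marginal utility of $\log c$ is $e^{-(\rho-n)t}c^{1-\gamma}$. Divided by $M$, it is proportional to $e^{-\kappa t}$, where $\kappa=\rho-n+(\gamma-\zeta)g$. Optimality and integration by parts therefore give

$$
0=\int e^{-\kappa t}\left[b-\frac{\dot b}{(1-\xi)g\Theta}\right]dt
=\left[1-\frac{\kappa}{(1-\xi)g\Theta}\right]\int e^{-\kappa t}\,b\,dt .
$$

Hence $\Theta_S=\kappa/[(1-\xi)g]$, which is (9).

To obtain (10), note that (A3) gives $\sigma[n-(1-\zeta)g]=\xi(\gamma-1)g$. Therefore $\xi\kappa=\xi\rho+(\sigma-\xi)[n-(1-\zeta)g]$, and dividing by $\xi(1-\xi)g$ gives (10). Q.E.D.

## Appendix B. Proof of Proposition 3: Existence and Uniqueness

*Necessity.* Proposition 1 gives $\Delta>0$. Lemma 1 and $r=\rho+\gamma g$ give $\delta=r-n-g>0$.

*The unique candidate.* Suppose that $\Delta>0$ and $\delta>0$, and set $g=g^*$. Both expressions in (9) are positive, so they define labor shares in $(0,1)$. In either economy, (8) and (5) at $t=0$ prescribe positive values for $\varphi^\sigma N^{\gamma-1}$ and $\varphi^{-\xi}N^{1-\zeta}$. In logarithms this is a linear system with determinant $\Delta$, so it has exactly one solution $(\varphi(0),N(0))$. Let $\varphi$ and $N$ grow at the rates (7), and define $w$ and $c$ by (4). By (A3), equations (5) and (8) then hold at every date.

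It remains to verify each candidate. Tildes denote any feasible alternative with the same initial state.

*Market.* Set

$$
r=\rho+\gamma g,\qquad p=\sigma\varphi^{\sigma-1}c^\gamma,\qquad a=\frac{wl_R}{(1-\xi)g},\qquad V=\frac{aL}{N}.
$$

Equation (8) gives (A1), and hence (6). The formula for $\Theta_D$ gives (A4), and hence the budget (A2). Equation (A4) also says that $V=\pi/(r-n)$, which is the present value of profits growing at rate $n$. Transversality holds because $\delta>0$, and (3) holds because $g_\varphi<g$.

Let $\lambda=e^{-(\rho-n)t}c^{-\gamma}=\lambda(0)e^{-(r-n)t}$. By concavity and (2), a consumer's gain from deviating is, over $[0,T]$, at most

$$
\int_0^T\lambda\big[(\tilde c-c)-p(\tilde\varphi-\varphi)\big]dt=\lambda(T)\big[a(T)-\tilde a(T)\big].
$$

Transversality and the no-Ponzi condition make the upper limit nonpositive. The candidate is therefore an equilibrium.

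*Planner, $\gamma\ge1$.* Put $k=1-\zeta$, so that $\kappa=\delta+kg$, and define

$$
h=\frac{\tilde M}{M}-1,
\qquad
v=\xi\Big(\frac{\tilde\varphi}{\varphi}-1\Big)+(1-\xi)\Big(\frac{\tilde l_R}{l_R}-1\Big).
$$

Then $h(0)=0$ and $h\ge-1$. By (A5) and the weighted arithmetic–geometric mean inequality, $d\tilde M/dt\le(1+v)\dot M$. Equivalently, $v\ge h+\dot h/(kg)$.

By (8) and (9), $l_R/l_E=(1-\xi)g/\kappa$ and $\sigma\varphi^\sigma=\xi gc^{1-\gamma}/\kappa$. Since $\gamma\ge1$, $u$ is concave in $\log c$. Together with $\log x\le x-1$ and the convexity of $\varphi^\sigma$, this gives

$$
\begin{aligned}
u(\tilde c)-u(c)
&\le c^{1-\gamma}\log\frac{\tilde c}{c}
\le c^{1-\gamma}\left[\frac hk-\frac{(1-\xi)g}{\kappa}\Big(\frac{\tilde l_R}{l_R}-1\Big)\right],\\
\varphi^\sigma-\tilde\varphi^\sigma
&\le-c^{1-\gamma}\,\frac{\xi g}{\kappa}\Big(\frac{\tilde\varphi}{\varphi}-1\Big).
\end{aligned}
$$

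The gain in flow utility is therefore at most

$$
c^{1-\gamma}\Big[\frac hk-\frac{g}{\kappa}v\Big]\le c^{1-\gamma}\,\frac{\delta h-\dot h}{k\kappa}.
$$

Since $e^{-(\rho-n)t}c^{1-\gamma}=c(0)^{1-\gamma}e^{-\delta t}$, the gain over $[0,T]$ is at most

$$
-\frac{c(0)^{1-\gamma}}{k\kappa}\,e^{-\delta T}h(T)\le\frac{c(0)^{1-\gamma}}{k\kappa}\,e^{-\delta T},
$$

which tends to zero. The candidate is therefore optimal. Q.E.D.
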